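\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\T}{\dagger}
\newcommand{\C}{C_{\text{sym}}}
\newcommand{\Cu}{C_{\text{upper}}}
\newcommand{\RIF}{R_{\text{IF-CRAN}}}
\newcommand{\dc}{\Delta C}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\bth}{\boldsymbol{\theta}}

\begin{document}

\title{A Short Proof of the Integer-Forcing Outage Bound\\ for Uplink Cloud Radio Access Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $K$ users that reach a central processor through $L$ base stations with rate-limited fronthaul, under Gaussian fading that is unknown to the transmitters. El Bakoury and Nazer showed that integer forcing, backed off by $\dc$ bits, exceeds the optimal outage probability by at most $\gamma(\max\{K,L\})\,2^{-\dc/3}$, for an explicit function $\gamma$. Their argument builds on two outage theorems of Domanovitz and Erez. We give a short proof that needs neither of them, and whose only imported fact about lattices is Minkowski's bound on the shortest vector. It recovers the stated constant and also yields the faster decay $2^{-\dc/2}$.
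\end{abstract}

\section{Introduction}

In an uplink cloud radio access network (C-RAN), base stations (BSs) pass descriptions of their observations to a central processor (CP), which decodes the users' messages. El Bakoury and Nazer~\cite{en20} proposed using integer forcing (IF) at both stages: IF source coding~\cite{oe17} on the fronthaul, followed by IF channel decoding~\cite{zneg14} at the CP. Their main theorem states that, under i.i.d.\ Gaussian fading, this architecture is within a constant gap of the optimal tradeoff between rate and outage probability.

The proof in~\cite{en20} has two layers. The first consists of the bounds of Domanovitz and Erez for randomly rotated IF channel coding~\cite{de18} and source coding~\cite{de17}. These pass to a dual lattice, apply a union bound over integer vectors $\m a\in\mathbb Z^n$, bound each term by a multiple of $\|\m a\|^{1-n}$, and then estimate the resulting truncated lattice sum. Adiceam and Zorin~\cite{az16} study the same union bound, also term by term. The second layer joins the two bounds at the distortion that saturates the fronthaul. Since this distortion depends on the singular vectors of the channel, \cite{en20} conditions on the source coding gap, partitions the channels into two classes, and bounds the distortion separately on each. It also invokes Banaszczyk's transference theorem~\cite{ba93}.

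In this paper, we shorten both layers. For the first, we sum the union bound \emph{before} averaging over the direction of the rotated vector. The whole sum is then at most a constant times the volume of an ellipsoid, and no individual term has to be estimated. For the second, we choose the distortion from the singular values alone, at or above the noise level. The distortion is then a constant with respect to the random rotations, and one union bound over the two stages completes the proof.

Several ingredients are borrowed. The route through the dual lattice and a union bound is from~\cite{de18,de17}, and Lemma~\ref{lem:gap} below is their bound with a different constant. Comparing an average lattice point count to a volume is a classical idea, going back to Minkowski, Hlawka, and Siegel~\cite{si45}. Lemma~\ref{lem:dual} is due to Lagarias, Lenstra, and Schnorr~\cite{lls90}, and we include its short proof. Zhou and Yu~\cite{zy14} used quantization at the noise level to obtain constant gaps for C-RANs. The determinant identities~\eqref{eq:dets} and the reduction from outage probability to the cut-set gap are from~\cite{en20}.

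\subsection{Paper Organization}
Section~\ref{sec:problem} defines the quantities to be compared. Section~\ref{sec:lattice} treats randomly rotated lattices, Section~\ref{sec:outage} proves the outage bound, and Section~\ref{sec:conclusion} concludes. The Appendix checks our constant against that of~\cite{en20}.

\subsection{Notation}
Vectors and matrices are in boldface. We write $\m X^\T$ for the transpose, $|\m X|$ for the determinant, and $\|\cdot\|$ for the Euclidean norm. Logarithms are binary, and $\log^+x\triangleq\max\{0,\log x\}$. A \emph{Haar matrix} is a uniformly distributed orthogonal matrix.

\section{Problem Statement}\label{sec:problem}

\subsection{System Model}
There are $K$ single-antenna users, each with power $P$, and $L$ single-antenna BSs, each with a fronthaul link of capacity $\C$. The BSs observe $\m y=\m H\m x+\m z$, where $\m z\sim\mathcal N(\m 0,\m I)$. The matrix $\m H\in\mathbb R^{L\times K}$ has i.i.d.\ $\mathcal N(0,1)$ entries and stays fixed during transmission. It is known to the BSs and the CP, but not to the users. The sum capacity $C(\m H)$ obeys the cut-set bound
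\begin{equation}\label{eq:cutset}
C(\m H)\le \Cu(\m H)\triangleq\min\Big\{L\C,\ \tfrac12\log\big|\m I+P\m H^\T\m H\big|\Big\}.
\end{equation}
The first term is the total fronthaul rate. The second is the sum capacity of the multiple-access channel whose receiver sees $\m y$ itself~\cite[Ch.~10]{tv05}.

\subsection{Integer-Forcing C-RAN Architecture}
For a positive definite $n\times n$ matrix $\m G$, let
\[
\mu(\m G)\triangleq\min_{\m a_1,\ldots,\m a_n}\ \max_m\ \m a_m^\T\m G\,\m a_m ,
\]
where the minimum is over linearly independent $\m a_1,\ldots,\m a_n\in\mathbb Z^n$. At distortion $d>0$, the source coding and channel coding stages are governed by
\[
\m G_s(\m H,d)\triangleq\m I+\frac1d\big(P\m H\m H^\T+\m I\big),\qquad
\m G_c(\m H,d)\triangleq\Big(\m I+\frac{P}{1+d}\m H^\T\m H\Big)^{-1},
\]
which are $L\times L$ and $K\times K$, respectively. With parallel decompression and parallel channel decoding, the rate per user is
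\begin{equation}\label{eq:rate}
\RIF(\m H)\triangleq\sup_{d>0}\ \frac12\log^+\frac{1}{\mu(\m G_c(\m H,d))}
\quad\text{subject to}\quad \frac12\log^+\mu(\m G_s(\m H,d))\le\C ,
\end{equation}
taken to be zero if no $d$ is feasible. This is the expression in~\cite[Theorem~1]{en20} after cancelling a factor of $P$, and it serves here only to define the quantity to be bounded. For a target sum rate $R$, the two outage probabilities are
\[
p_{\text{IF-CRAN}}(R)\triangleq\mathbb P\big(K\RIF(\m H)<R\big),\qquad
p_{\text{optimal}}(R)\triangleq\mathbb P\big(C(\m H)<R\big).
\]

\section{Lattice Preliminaries}\label{sec:lattice}

For a lattice $\Lambda$ of rank $n$, let $\lambda_m(\Lambda)$ be the smallest $r$ such that $\Lambda$ contains $m$ linearly independent vectors of length at most $r$. Thus, $\mu(\m F^\T\m F)=\lambda_n^2(\m F\mathbb Z^n)$ for invertible $\m F$. The dual lattice $\Lambda^*$ consists of the vectors in the span of $\Lambda$ whose inner products with all of $\Lambda$ are integers. We have $(\m F\mathbb Z^n)^*=\m F^{-\T}\mathbb Z^n$, so the covolumes satisfy $\det\Lambda\cdot\det\Lambda^*=1$. We use Minkowski's bound in its standard linear form (see, e.g.,~\cite{ng10}),
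\begin{equation}\label{eq:mink}
\lambda_1^2(\Lambda)\le(1+n/4)\,(\det\Lambda)^{2/n}.
\end{equation}

\begin{lemma}[cf.~\cite{lls90}]\label{lem:dual}
Every lattice $\Lambda$ of rank $n$ satisfies $\lambda_n(\Lambda)\,\lambda_1(\Lambda^*)\le(1+n/4)^{3/2}$.
\end{lemma}

\begin{IEEEproof}
Let $h=1+n/4$ and scale so that $\lambda_1(\Lambda^*)=1$. Multiplying~\eqref{eq:mink} for $\Lambda$ and $\Lambda^*$ shows that a shortest nonzero $\m v\in\Lambda$ has $\|\m v\|\le h$, which settles $n=1$. For $n>1$, project $\Lambda$ orthogonally onto $\m v^\perp$. The image is a lattice of rank $n-1$ whose dual, $\Lambda^*\cap\m v^\perp$, has no nonzero vector shorter than $1$. By induction, the image contains $n-1$ independent vectors of squared length at most $(h-\frac14)^3$. Lift each one to $\Lambda$, and subtract an integer multiple of $\m v$ so that its component along $\m v$ has length at most $h/2$. These lifts and $\m v$ are $n$ independent vectors, and each has squared length at most $(h-\frac14)h^2+\frac14h^2=h^3$.
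\end{IEEEproof}

The next lemma contains the only probabilistic estimate that we need.

\begin{lemma}\label{lem:short}
Let $\m F$ be a fixed $n\times n$ matrix with $|\m F|=1$, and let $\m U$ be a Haar matrix. For every $r>0$,
\[
\mathbb P\big(\lambda_1(\m F\m U\mathbb Z^n)\le r\big)\le\tfrac12(3r)^n .
\]
\end{lemma}

\begin{IEEEproof}
Let $\bth$ be uniform on the unit sphere, and let $\rho\triangleq r/\|\m F\bth\|$ be the radius of the ellipsoid $\{\m x:\|\m F\m x\|\le r\}$ in the direction $\bth$. This ellipsoid has the same volume as a ball of radius $r$, so integrating in polar coordinates gives $\mathbb E[\rho^n]=r^n$. Therefore,
\begin{align*}
\mathbb P\big(\lambda_1(\m F\m U\mathbb Z^n)\le r\big)
&\stackrel{(a)}{\le}\frac12\sum_{\m a\in\mathbb Z^n\setminus\{\m 0\}}\mathbb P\big(\|\m F\m U\m a\|\le r\big)\\
&\stackrel{(b)}{=}\frac12\,\mathbb E\Big[\#\big\{\m a\in\mathbb Z^n:0<\|\m a\|\le\rho\big\}\Big]
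\stackrel{(c)}{\le}\frac12\,\mathbb E\big[(3\rho)^n\big]=\frac12(3r)^n .
\end{align*}
Here, $(a)$ is the union bound over pairs $\pm\m a$. Step $(b)$ holds since $\m U\m a$ is distributed as $\|\m a\|\bth$, so the term for $\m a$ equals $\mathbb P(\|\m a\|\le\rho)$. Step $(c)$ holds since the count is zero for $\rho<1$ and is at most $(2\rho+1)^n\le(3\rho)^n$ for $\rho\ge1$.
\end{IEEEproof}

At either stage, the sum rate that IF loses relative to a log-determinant is measured by
\[
\delta(\m G)\triangleq\frac n2\log\mu(\m G)-\frac12\log|\m G| .
\]

\begin{lemma}\label{lem:gap}
Let $\m G$ be a fixed positive definite $n\times n$ matrix, and let $\m U$ be a Haar matrix. For every real $t$,
\[
\mathbb P\big(\delta(\m U^\T\m G\m U)>t\big)\le\tfrac12\,\kappa(n)\,2^{-t},
\qquad\text{where}\quad\kappa(n)\triangleq3^n(1+n/4)^{3n/2}.
\]
\end{lemma}

\begin{IEEEproof}
Since $\delta$ is invariant to scaling, take $|\m G|=1$. The event then reads $\lambda_n(\m G^{1/2}\m U\mathbb Z^n)>2^{t/n}$. By Lemma~\ref{lem:dual}, it implies $\lambda_1(\m G^{-1/2}\m U\mathbb Z^n)\le(1+n/4)^{3/2}\,2^{-t/n}$. Now apply Lemma~\ref{lem:short} with $\m F=\m G^{-1/2}$.
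\end{IEEEproof}

\section{IF Outage Upper Bound}\label{sec:outage}

Let $N\triangleq\max\{K,L\}$. We first bound the gap to the cut-set bound when the singular values of the channel are fixed.

\begin{lemma}\label{lem:diff}
Fix any $\m H_0\in\mathbb R^{L\times K}$ and let $\m H=\m V^\T\m H_0\m U$, where $\m V$ and $\m U$ are Haar matrices. For every $\dc>0$,
\[
\mathbb P\big(K\RIF(\m H)<\Cu(\m H)-\dc\big)\le\kappa(N)\,2^{L/4}\,2^{-\dc/2}.
\]
\end{lemma}

\begin{IEEEproof}
Write $\dc=2t+L/2$, so that the claimed bound is $\kappa(N)2^{-t}$. Neither $\Cu=\Cu(\m H)$ nor
\[
f(d)\triangleq\frac12\log\Big|\m I+\frac{P}{1+d}\m H^\T\m H\Big|=\frac12\log\Big|\m I+\frac{P}{1+d}\m H\m H^\T\Big|
\]
depends on $\m U$ or $\m V$. We may assume that $t>0$ and $\Cu>\dc$, since otherwise the bound exceeds one or the event is empty.

The function $f$ is continuous and tends to zero as $d\to\infty$. Moreover, $f(1)\ge f(0)-L/2\ge\Cu-L/2$, because halving the power shrinks each of the $L$ eigenvalues of $\m I+P\m H\m H^\T$ by a factor of at most two. Hence, there is a \emph{deterministic} $d\ge1$ such that
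\begin{equation}\label{eq:choice}
f(d)=\Cu-L/2-t=\Cu-\dc+t>0 .
\end{equation}
For this $d$, the matrices $\m G_s\triangleq\m G_s(\m H,d)=\m V^\T\m G_s(\m H_0,d)\m V$ and $\m G_c\triangleq\m G_c(\m H,d)=\m U^\T\m G_c(\m H_0,d)\m U$ are Haar rotations of fixed matrices, with
\begin{equation}\label{eq:dets}
\frac12\log|\m G_s|=f(d)+\frac L2\log\Big(1+\frac1d\Big)\le f(d)+\frac L2,
\qquad \frac12\log|\m G_c|=-f(d).
\end{equation}
By Lemma~\ref{lem:gap} and the union bound, both $\delta(\m G_s)\le t$ and $\delta(\m G_c)\le t$ hold except with probability at most $\frac12(\kappa(L)+\kappa(K))2^{-t}\le\kappa(N)2^{-t}$. When they hold, \eqref{eq:choice} and~\eqref{eq:dets} give
\begin{align*}
\frac L2\log\mu(\m G_s)&\le f(d)+\frac L2+t=\Cu\le L\C,\\
\frac K2\log\frac1{\mu(\m G_c)}&\ge f(d)-t=\Cu-\dc .
\end{align*}
The first line shows that $d$ is feasible in~\eqref{eq:rate}. The second then shows that $K\RIF(\m H)\ge\Cu-\dc$.
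\end{IEEEproof}

We can now prove the main theorem of~\cite{en20}, which is inequality~\eqref{eq:original} below. Its constant $\gamma$ is written out in the Appendix.

\begin{theorem}\label{thm:main}
For all $K$, $L$, $P$, and $\C$, every sum rate $R$, and every $\dc>0$, the IF C-RAN architecture with parallel decompression and parallel channel decoding satisfies
\begin{align}
p_{\text{IF-CRAN}}(R-\dc)&\le p_{\text{optimal}}(R)+\kappa(N)\,2^{L/4}\,2^{-\dc/2},\label{eq:new}\\
p_{\text{IF-CRAN}}(R-\dc)&\le p_{\text{optimal}}(R)+\gamma(N)\,2^{-\dc/3}.\label{eq:original}
\end{align}
\end{theorem}

\begin{IEEEproof}
If $K\RIF(\m H)<R-\dc$ and $C(\m H)\ge R$, then $K\RIF(\m H)<\Cu(\m H)-\dc$ by~\eqref{eq:cutset}. Letting $P_{\text{diff}}$ denote the probability of the last event, we have
\[
p_{\text{IF-CRAN}}(R-\dc)\le p_{\text{optimal}}(R)+P_{\text{diff}} .
\]
The Gaussian matrix $\m H$ has the same law as $\m V^\T\m H_0\m U$, where $\m H_0$ is a copy of $\m H$, the matrices $\m V$ and $\m U$ are Haar, and all three are independent. Applying Lemma~\ref{lem:diff} conditionally on $\m H_0$ gives~\eqref{eq:new}. Finally, since $P_{\text{diff}}\le1$,
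\[
P_{\text{diff}}\le P_{\text{diff}}^{2/3}\le\big(\kappa(N)\,2^{N/4}\big)^{2/3}\,2^{-\dc/3}\le\gamma(N)\,2^{-\dc/3},
\]
where the last step is Lemma~\ref{lem:const} in the Appendix. This gives~\eqref{eq:original}.
\end{IEEEproof}

\begin{remark}
Gaussianity of $\m H$ entered only through the invariance of its law under orthogonal transformations on the left and on the right. Theorem~\ref{thm:main} therefore holds for every fading law with this invariance.
\end{remark}

\section{Conclusions}\label{sec:conclusion}
We derived the constant-gap outage guarantee for IF C-RANs from a single lattice estimate, applied once to each stage at a distortion determined by the singular values. The same argument improves the decay in the gap from $2^{-\dc/3}$ to $2^{-\dc/2}$. We have not tried to optimize the exponent or the constant further.

\appendix[Comparing the Constants]
The function $\gamma$ in~\cite{en20} is the constant $c(\cdot)$ of Domanovitz and Erez. As printed in~\cite[Sec.~IV]{de17}, it is
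\[
\gamma(n)=n\,\alpha(n)^{n/2}\,(n+c_{\max})\,\frac{\pi^{n/2}}{\Gamma(1+n/2)},
\qquad
\alpha(n)=\frac{n+3}{4}\cdot\frac2\pi\,\Gamma(2+n/2)^{2/n},
\]
where $c_{\max}=(2+\sqrt n/2)^n-(1-\sqrt n/2)^n$ for $n<4$ and $c_{\max}=(1+\sqrt n)^n$ for $n\ge4$.\footnote{The factor $\frac2\pi\Gamma(2+n/2)^{2/n}\ge1$ is Blichfeldt's bound on Hermite's constant. The derivation in~\cite{de17} suggests that it is meant to be squared. This would only increase $\gamma(n)$, so Lemma~\ref{lem:const} covers both readings.}

\begin{lemma}\label{lem:const}
For every integer $n\ge1$, we have $\big(\kappa(n)\,2^{n/4}\big)^{2/3}\le\gamma(n)$.
\end{lemma}

\begin{IEEEproof}
The left-hand side equals $\big(162^{1/6}(1+n/4)\big)^n\le\big(2.34\,(1+n/4)\big)^n$. On the right-hand side, $c_{\max}\ge(1+\sqrt n)^n\ge(n+3)^{n/2}$, where for $n<4$ we use $(u+v)^n-v^n\ge u^n$ with $u=1+\sqrt n$ and $v=1-\sqrt n/2$. Cancelling the Gamma functions,
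\[
\gamma(n)=n\Big(1+\frac n2\Big)(n+c_{\max})\Big(\frac{n+3}{2}\Big)^{n/2}\ge\frac32\Big(\frac{n+3}{\sqrt2}\Big)^n .
\]
For $n\ge2$, the claim follows from $2.34\,(1+n/4)\le(n+3)/\sqrt2$. For $n=1$, it follows from $2.925<3\sqrt2$.
\end{IEEEproof}

\end{document}
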